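\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\keywords{Darboux transformations, Wronskian formulae, Laplace
transformations, intertwining relations}
\subjclass[2020]{Primary 37K35, Secondary 12H05, 16S32}

\begin{document}

\title[Completeness of Wronskian Formulae]{A Short Proof of the
Completeness of Darboux Wronskian Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particular solutions of the equation $u_{xy}+au_x+bu_y+cu=0$ produce
Darboux transformations through Wronskian formulae. Shemyakova proved, by
solving a nonlinear system with the help of differential invariants, that
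every transformation generated by $D_x+qD_y+r$, $q\neq0$, arises in this
way. We obtain this theorem from one comparison of symbols. The argument
also applies to transformations of any order, with no assumption on the
Laplace invariants.
\end{abstract}
\maketitle

\section{Introduction}

Darboux transformations carry solutions of one linear Partial Differential
Equation (PDE) to solutions of another, and are widely used in the theory
of integrable systems~\cite{MS}. We study them for the operators
\begin{equation}\label{op:L}
 L=D_xD_y+aD_x+bD_y+c\ ,
\end{equation}
where they take the form of intertwining relations $NL=L_1M$. Two
constructions of $M$ are found in Darboux's treatise~\cite{Darboux}: Laplace
transformations, and Wronskian-like determinants of particular solutions.
The completeness problem asks whether anything else can occur.

Total order one was treated in~\cite{She12}. The main theorem
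of~\cite{She13}, Theorem~7.5 there, settles the case
\begin{equation}\label{op:M}
 M=D_x+qD_y+r\ ,\qquad q\neq0\ ,
\end{equation}
which is the normal form chosen in that paper for total order two. Its
proof writes $NL=L_1M$ as a nonlinear system for $q$ and $r$, passes to
invariants by moving frames, solves the resulting system, and lifts the
solution back.

Later work offers two other approaches. In~\cite{She20}, transformations of
any order are factored into Wronskian and Laplace transformations of order
one, provided the Laplace chain of $L$ is long enough.
In~\cite{SheInv,Ganzha,HS}, transformations with $M$ equal to a single
partial derivative are described, and $\Ker L\cap\Ker M$ is then found from
an ordinary differential equation~\cite{SheInv}. This can be applied
to~\eqref{op:M} after solving auxiliary PDEs for rectifying coordinates and
for a gauge factor.

Our main result is a direct proof of Shemyakova's theorem
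(Theorem~\ref{thm:main}). It uses no invariants, gauge transformations,
changes of variables or Laplace transformations, and the coefficients
$a,b,c$ never enter a computation. A comparison of symbols shows that the
system $L(u)=M(u)=0$ imposes no linear relation on $u$ and $u_y$. The system
therefore has two solutions with nonzero Wronskian, and these
determine~$M$.

Some of the ingredients are borrowed. Elimination of mixed derivatives is
applied to $M$ in~\cite{She13}; we apply it to a multiplier of $M$,
using $L_1$. Ganzha~\cite[Sec.~5.3]{Ganzha} considers the system
$L(u)=M(u)=0$ in the opposite direction, deducing its involutivity from two
given solutions. The principle that a system is compatible once the
relations between its symbols lift to relations between its operators
belongs to the theories of Riquier--Janet and of Gr\"obner bases; see
also~\cite{KL}. Lemma~\ref{lem:symbols} is an instance of it.
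Lemma~\ref{lem:solution} is the standard construction of a generic solution
in differential algebra~\cite{Kolchin}. Both lemmas are proved here in full.

Sec.~\ref{sec:prelim} fixes the notation. The proof occupies
Secs.~\ref{sec:pair} and~\ref{sec:main}. In Sec.~\ref{sec:other}, which is
not needed for Theorem~\ref{thm:main}, we treat the remaining
transformations of total order two together with those of all other orders.

\section{Preliminaries}\label{sec:prelim}

We work over a field $K$ of characteristic zero with two commuting
derivations $\partial_x,\partial_y$, and write $K[D]=K[D_x,D_y]$ for its
ring of differential operators. Composition of operators is written $AB$,
and the value of $A$ on a function $u$ is written $A(u)$. The \emph{symbol}
$\Sym(A)\in K[X,Y]$ of $A\neq0$ is its part of highest order, with $X,Y$ in
place of $D_x,D_y$. We have $\Sym(AB)=\Sym(A)\Sym(B)$.

As in~\cite{She13}, $K$ is taken to be \emph{differentially closed}: a
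finite system of polynomial differential equations and inequations over $K$
that has a solution in some differential field extension has one in $K$.
Remark~\ref{rem:fields} explains how to do without this convention.

\begin{definition}
Let $L$ be of the form~\eqref{op:L}. An operator $M\in K[D]$
\emph{generates a Darboux transformation} of $L$ if
\begin{equation}\label{eq:main}
 NL=L_1M
\end{equation}
for some $N,L_1\in K[D]$ with $\Sym(L_1)=XY$. For $M=D_x+b$ and for
$M=D_y+a$ one speaks of a \emph{Laplace transformation}.
\end{definition}

An operator has \emph{no mixed derivatives} if it has no terms $D_x^iD_y^j$
with $i,j\geq1$. Its \emph{bi-degree} $(m,n)$ is then the pair of its
degrees in $D_x$ and $D_y$, and its \emph{total order} is $m+n$.

\begin{definition}
An operator $M$ of bi-degree $(m,n)$ is \emph{given by a Wronskian formula}
if there are $\psi_1,\dots,\psi_{m+n}\in\Ker L$ and a nonzero $d\in K$ such
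that
\[
 W_{m,n}(u,\psi_1,\dots,\psi_{m+n})=d\cdot M(u)
\]
identically in $u$. Here $W_{m,n}$ is the determinant with the rows
\[
 (f,\ \partial_xf,\ \dots,\ \partial_x^mf,\
 \partial_yf,\ \dots,\ \partial_y^nf)\ ,
 \qquad f=u,\psi_1,\dots,\psi_{m+n}\ .
\]
Since $d\neq0$, the $\psi_i$ are then linearly independent over the
constants.
\end{definition}

\section{Differential Consequences of a Pair and Common Solutions}
\label{sec:pair}

The linear differential consequences of the system $L(u)=M(u)=0$ form the
left ideal
\[
 I=K[D]\,L+K[D]\,M\ .
\]
The intertwining relation limits what this ideal can contain.

\begin{lem}\label{lem:symbols}
Let $M$ of the form~\eqref{op:M} generate a Darboux transformation of $L$.
Then $I$ contains no nonzero operator $P=fD_y+g$ with $f,g\in K$.
\end{lem}

\begin{proof}
Let $P=AL+BM$. Since $\Sym(L_1)=XY$, we can remove the mixed terms of $B$,
starting from the highest order, and write $B=CL_1+B'$, where $B'$ has no
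mixed derivatives. By~\eqref{eq:main}, $P=(A+CN)L+B'M$. So we may assume
that $B$ itself has no mixed derivatives.

If $A\neq0$, then $AL$ has higher order than $P$, and $BM=P-AL$ gives
\[
 \Sym(B)\cdot(X+qY)=-\Sym(A)\cdot XY\ .
\]
As $q\neq0$, it follows that $XY$ divides $\Sym(B)$, contrary to the choice
of $B$. Hence $A=0$ and $P=BM$. Every nonzero multiple of $M$ involves
$D_x$, so $P=0$.
\end{proof}

Next we recall that an equation which is not a consequence of the system
fails on some solution.

\begin{lem}\label{lem:solution}
Let $L,M,P\in K[D]$ be arbitrary operators with $P\notin I$. Then there is
$\psi\in K$ such that $L(\psi)=M(\psi)=0$ and $P(\psi)\neq0$.
\end{lem}

\begin{proof}
Choose a $K$-basis $\{e_i\}$ of the left $K[D]$-module $E=K[D]/I$. Let $F$
be the field of rational functions over $K$ in the variables $e_i$, so that
$E\subset F$ is the space of linear forms. Extend the derivations of $K$ to
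$F$ by $\partial_xe_i=D_xe_i$ and $\partial_ye_i=D_ye_i$. By the Leibniz
rule they act on all of $E$ as $D_x$ and $D_y$ do. They commute, because
their commutator is a derivation that vanishes on $K$ and on $E$.

Let $u\in E$ be the class of $1$. For every $R\in K[D]$, the element $R(u)$
is the class of $R$. Thus $L(u)=M(u)=0$ and $P(u)\neq0$. These conditions
have a solution in $F$, and therefore in $K$.
\end{proof}

\section{Completeness of Wronskian Formulae for Bi-degree $(1,1)$}
\label{sec:main}

\begin{thrm}[Shemyakova]\label{thm:main}
Let $L=D_xD_y+aD_x+bD_y+c\in K[D]$. Every operator $M=D_x+qD_y+r$, $q\neq0$,
that generates a Darboux transformation of $L$ is given by a Wronskian
formula.
\end{thrm}

\begin{proof}
Apply the two lemmas with $P=1$ to get a nonzero
$\psi_1\in\Ker L\cap\Ker M$. Apply them again with
$P=\psi_{1y}-\psi_1D_y$ to get $\psi_2\in\Ker L\cap\Ker M$ such that
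\[
 d=\psi_{1y}\psi_2-\psi_1\psi_{2y}\neq0\ .
\]
In $W_{1,1}(u,\psi_1,\psi_2)$, add $r$ times the first column and $q$ times
the third column to the second:
\[
 \begin{vmatrix}
  u&u_x&u_y\\ \psi_1&\psi_{1x}&\psi_{1y}\\ \psi_2&\psi_{2x}&\psi_{2y}
 \end{vmatrix}
 =
 \begin{vmatrix}
  u&M(u)&u_y\\ \psi_1&0&\psi_{1y}\\ \psi_2&0&\psi_{2y}
 \end{vmatrix}
 =d\cdot M(u)\ .\qedhere
\]
\end{proof}

\begin{remark}
The operators $L$ and $M$ determine the whole transformation. If also
$N'L=L_1'M$ with $\Sym(L_1')=XY$, then $(L_1-L_1')M=(N-N')L$. Here
$L_1-L_1'$ has order at most one, so it cannot have a symbol divisible by
$XY$. Hence $L_1'=L_1$ and $N'=N$.
\end{remark}

\begin{remark}\label{rem:fields}
The closedness of $K$ was used only in the last sentence of the proof of
Lemma~\ref{lem:solution}. For an arbitrary $K$, replace $K$ by $F$ at each
use of that lemma. The theorem then holds with $\psi_1,\psi_2$ in an
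extension of $K$.

For smooth coefficients, near a point $(x_0,y_0)$ where the real function
$q$ does not vanish, the solutions can be found as ordinary functions. The
operator $H=L-(D_y+a)M=-qD_y^2+\cdots$, which appears in~\cite{Ganzha}, does
not involve $D_x$. Take a fundamental system of $H$ on the line $x=x_0$, and
extend it along characteristics to solutions $\psi_1,\psi_2$ of $M(u)=0$.
Then $v=L(\psi_i)$ vanishes on the line, and $N(v)=0$ by~\eqref{eq:main}.
Since $\Sym(N)=X+qY$, uniqueness along characteristics gives $v=0$. Finally,
$d\neq0$ near $(x_0,y_0)$ by the choice of the initial data.
\end{remark}

\begin{remark}
The parametrization by one function $z$ in~\cite[Theorem~7.4]{She13} can
now be read off. Put $z=\psi_2/\psi_1$, so that $z_y=-d/\psi_1^2\neq0$. Both
$\widetilde L=\psi_1^{-1}L\psi_1$ and $\widetilde M=\psi_1^{-1}M\psi_1$
annihilate $1$ and $z$. If $\beta$ is the coefficient of $D_x$ in
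$\widetilde L$, this forces
\[
 \widetilde M=D_x-\frac{z_x}{z_y}D_y\ ,\qquad
 \widetilde L-\beta\widetilde M=D_xD_y-\frac{z_{xy}}{z_y}D_y\ .
\]
This is a normal form of the pair $(L,M)$ under the gauged evolutions
of~\cite{She13}.
\end{remark}

\section{Darboux Transformations of Other Bi-degrees}\label{sec:other}

In~\cite{She13}, the bi-degrees $(2,0)$ and $(0,2)$ are considered up to
composition with Laplace transformations. This cannot be avoided. For
$L=L_1=D_xD_y-1$ and $M=N=D_x^m$, every common solution satisfies
$\psi=\partial_y^m\partial_x^m\psi=0$, so $M$ is not given by a Wronskian
formula. The case $m=1$ shows that Theorem~\ref{thm:main} needs $q\neq0$. We
now show that Laplace factors are the only obstruction, in every order.

Relation~\eqref{eq:main} is preserved when $(M,N)$ is replaced by
$(M-CL,N-L_1C)$, and when $(M,N,L_1)$ is replaced by $(pM,pN,pL_1p^{-1})$
with $0\neq p\in K$. We use these normalizations from~\cite{She13}, leave
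aside the trivial case in which $M$ reduces to an element of $K$, and
interchange $x$ and $y$ if necessary. Then $M$ is as in the following
theorem.

\begin{thrm}\label{thm:all}
Let $M$ generate a Darboux transformation of $L$. Suppose that $M$ has no
mixed derivatives, has bi-degree $(m,n)$ with $m\geq1$, and has coefficient
$1$ at $D_x^m$. Put $T=D_x+b$.
\begin{enumerate}
\item If $n\geq1$, or if $T$ is not a right factor of $M$, then $M$ is given
by a Wronskian formula.
\item If $n=0$ and $M=M'T$, then the transformation is a Laplace
transformation followed by a Darboux transformation generated by $M'$.
\end{enumerate}
\end{thrm}

\begin{proof}
(1) Let $V$ be the $K$-span of the $m+n$ operators $D_x^i$, $0\leq i<m$, and
$D_y^j$, $1\leq j\leq n$. We first show that $I\cap V=0$. Let
$P=AL+BM\in V$, where, as in Lemma~\ref{lem:symbols}, $B$ has no mixed
derivatives. It suffices to prove that $A=0$, since a nonzero multiple of
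$M$ has degree at least $m$ in $D_x$. Suppose that $A\neq0$.

Let $n\geq1$. Give $D_x$ the weight $n$ and $D_y$ the weight $m$, and let
$\sigma$ denote the part of highest weight, as a polynomial in $X,Y$. The
weights are positive, so $\sigma$ is multiplicative. Since $AL$ has mixed
derivatives while $P$ and $M$ have none, $B\notin K$. Thus $BM$ has weight
greater than $mn$, whereas $P$ has weight at most $mn$. Therefore
\[
 \sigma(B)\cdot(X^m+qY^n)=-\sigma(A)\cdot XY\ ,
\]
where $q\neq0$ is the coefficient of $D_y^n$ in $M$. So $XY$ divides
$\sigma(B)$, a contradiction.

Let $n=0$. Write operators as polynomials in $D_y$ with left coefficients in
$K[D_x]$. Under composition, degrees add and leading coefficients multiply.
The operator $L$ has degree one and leading coefficient $T$, while $M$ and
$P$ lie in $K[D_x]$. Hence $B$ has positive degree, and its leading
coefficient $\beta$ lies in $K$ because $B$ has no mixed derivatives. If
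$A_*$ is the leading coefficient of $A$, then $\beta M=-A_*T$. So $T$ is a
right factor of $M$, a contradiction.

Now choose $\psi_1,\dots,\psi_{m+n}\in\Ker L\cap\Ker M$ one at a time. At
step $i$, take a nonzero $P\in V$ annihilating $\psi_1,\dots,\psi_{i-1}$, and
use Lemma~\ref{lem:solution} to find $\psi_i$ with $P(\psi_i)\neq0$. Each
step lowers by one the dimension of the subspace of $V$ that annihilates the
chosen functions, so after $m+n$ steps this subspace is zero. In other
words, the minor $\Delta$ of $W_{m,n}$ complementary to the entry
$\partial_x^mu$ is nonzero. Column operations turn the column of this entry
into $(M(u),0,\dots,0)^{t}$, and so $W_{m,n}=(-1)^m\Delta\cdot M(u)$.

(2) Write $L=(D_y+a)T-k$, where $k=b_y+ab-c$. We claim that there are
operators $N_0$ and $N'$ with
\[
 \Sym(N_0)=X\ ,\qquad N_0k=kT\ ,\qquad N=N'N_0\ .
\]
If $k\neq0$, take $N_0=kTk^{-1}$. It is a right factor of $N$,
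since~\eqref{eq:main} reads $Nk=\bigl(N(D_y+a)-L_1M'\bigr)T$. If $k=0$,
note that~\eqref{eq:main} forces $N$ to have order $m$ and degree zero in
$D_y$. Lemma~\ref{lem:solution}, applied to the pair $(N,N)$ and to $P=1$,
gives a nonzero $\varphi\in\Ker N$. Division in $K[D_x]$ shows that
$N_0=D_x-\varphi_x/\varphi$ is a right factor of $N$.

Put $L_0=N_0(D_y+a)-k$. Then $N_0L=L_0T$, which is a Laplace transformation.
Moreover, $N'L_0T=NL=L_1M'T$, and cancelling $T$ gives $N'L_0=L_1M'$.
\end{proof}

In case (2) the operator $M'$ has bi-degree $(m-1,0)$, so the theorem applies
to it in turn unless $M'=1$. In particular, a transformation of bi-degree
$(2,0)$ or $(0,2)$ is given by a Wronskian formula, or is a Laplace
transformation followed by a Wronskian one of order one, or is a composition
of two Laplace transformations.

\section{Conclusions}

The completeness theorem of~\cite{She13} rests on the fact that $XY$ and
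$X+qY$ are coprime. Together with the intertwining relation, this leaves $u$
and $u_y$ unconstrained in the system $L(u)=M(u)=0$, and the nonlinear
equations for $q$ and $r$ need never be written down.

With weighted symbols, the same reasoning covers every bi-degree $(m,n)$
with $m,n\geq1$. Up to the normalizations of Sec.~\ref{sec:other}, every
nontrivial Darboux transformation of~\eqref{op:L} is a possibly empty
sequence of Laplace transformations followed by at most one Wronskian
transformation. This is the completeness in higher orders anticipated
in~\cite{She13}. It complements the factorization theorem of~\cite{She20},
and requires no condition on the Laplace chain.

\end{document}
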